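# Search Locally, Check Globally: Single-Exponential Local Search on Minor-Free Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** A local search algorithm repeatedly asks whether its current solution can be improved by exchanging at most $k$ elements. On planar graphs this can be decided in time $2^{O(k)}n^{O(1)}$ for problems with local constraints, such as Vertex Cover. Gaspers et al. (AAAI 2012) asked about Feedback Vertex Set, where distant exchanges interact through long cycles.

We prove a general theorem. Fix a class of graphs excluding a minor and a property definable in counting monadic second-order logic. If the current solution forms a subgraph of bounded treewidth, then a best subgraph with the property in its $k$-exchange neighborhood can be found in deterministic time $2^{O(k)}n^{O(1)}$, for arbitrary weights. This covers Feedback Vertex Set, Steiner Tree, and deletion to any minor-closed class of bounded treewidth. The method extends to Connected Dominating Set.

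The dependence on $k$ is optimal. Under the Exponential Time Hypothesis, even permissive local search for Feedback Vertex Set has no $2^{o(k)}n^{O(1)}$ algorithm on planar graphs. On graphs of bounded degree it is W[1]-hard.

## 1 Introduction

Local search improves a feasible solution by small changes until no such change helps. A standard choice is to allow any exchange of at most $k$ elements. Raising $k$ removes poor local optima, but trying all exchanges takes $n^{O(k)}$ time. Parameterized complexity asks when the neighborhood can instead be searched in time $f(k)n^{O(1)}$, that is, when the search is *fixed-parameter tractable (FPT)*. The growth of $f$ matters: if $f(k)=2^{O(k)}$, then exchanges of logarithmic size can be searched in polynomial time.

The search comes in two forms (Marx and Schlotter 2011; Krokhin and Marx 2012). A *strict* algorithm must find an improvement in the neighborhood if there is one. A *permissive* algorithm may return any better solution, however far away. Gaspers, Kim, Ordyniak, Saurabh, and Szeider (2012) separated the two for Vertex Cover on a class of sparse graphs. They proposed the same investigation for Feedback Vertex Set, already on planar graphs.

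The obstacle is that acyclicity is a global constraint. An exchange for Vertex Cover can be checked by looking at the neighbors of the exchanged vertices. For Feedback Vertex Set one must also know how these vertices are arranged along the current forest. That forest has small treewidth, but together with the vertices that might enter it, it can form a large grid.

We show that on minor-free graphs such constraints can be handled in single-exponential time, for a whole logically defined family of problems.

**Relevant results.** Marx (2008) proved that searching the $k$-exchange neighborhood of a traveling salesperson tour is W[1]-hard. Fellows et al. (2012) gave FPT algorithms on sparse graphs for $r$-Center, Vertex Cover, Odd Cycle Transversal, Max-Cut, and Min-Bisection, with running time $2^{O(k)}n^2$ on planar graphs. Fomin et al. (2016) made the planar algorithm for Vertex Cover subexponential. Komusiewicz and Morawietz (2022) combined $k$ with structural parameters.

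The closest recent work is in logic. Buffière et al. (2026) showed that a weakly sparse class excludes a minor if and only if its expansions by the ancestor orders of spanning forests are monadically dependent. Mählmann et al. (2026) build on this connection in their study of model checking on minor-free classes. Acyclicity after $k$ exchanges is first-order expressible using such an order. The mere fixed-parameter tractability of the unweighted Feedback Vertex Set case may therefore also follow from that line of work. The formula grows with $k$, however, so generic model checking does not give a single-exponential bound.

We use several known ideas. Our decomposition is a variant of the contraction sequences behind twin-width (Guillemot and Marx 2014; Bonnet et al. 2022a), in particular their oriented and spanning forms (Bonnet et al. 2022b). Dynamic programming over small connected sets of parts comes from Bonnet et al. (2021). Partial solutions are compressed by protrusion replacement (Bodlaender et al. 2016; Kim et al. 2016), and bounding a table by counting compressed graphs is as in Baste, Sau, and Thilikos (2023). Our planar lower bound uses a constant number of exponentially large choices, following Marx, Pilipczuk, and Pilipczuk (2018).

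**Our results.**

- We give a single-exponential meta-theorem for weighted strict local search on minor-free graphs (Theorem 7 and Corollary 12). It applies to every fixed CMSO property when the current solution has bounded treewidth. Neither the input graph nor the size of the solution is restricted further.
- We obtain $2^{O(k)}n^{O(1)}$ algorithms for Feedback Vertex Set, Steiner Tree, and many other problems. They include Connected Dominating Set, whose solutions may have large treewidth (Corollary 13).
- We show that this is tight for Feedback Vertex Set on planar graphs, even permissively (Theorem 3). This answers the question of Gaspers et al.: under the Exponential Time Hypothesis, the strict and permissive problems both have parameter dependence $2^{\Theta(k)}$.
- We show that permissive local search for Feedback Vertex Set is W[1]-hard at maximum degree six (Theorem 4). Among subgraph-closed classes, and up to an effectiveness assumption, the meta-theorem holds exactly for those that exclude a minor (Remark 2).

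## 2 Preliminaries

Graphs are finite and simple, and $n$ is the number of vertices. For a vertex set $X$, we write $N(X)$ for its neighbors outside $X$, and $N[X]=N(X)\cup X$. Two disjoint vertex sets are *adjacent* if an edge joins them. The *$k$-exchange neighborhood* of a set $S$ consists of the sets $S'$ with $|S\triangle S'|\le k$. Weights are integers in binary, and we suppress factors polynomial in their length. For treewidth, W[1], and the Exponential Time Hypothesis (ETH), see Cygan et al. (2015).

For fixed $h$, a $K_h$-minor-free graph has $O(n)$ edges (Mader 1967). Up to isomorphism there are $2^{O(n)}$ such graphs on $n$ vertices (Amini, Fomin, and Saurabh 2012). On graphs of bounded treewidth, an optimal tree decomposition can be computed in linear time (Bodlaender 1996).

Vertices and edges may carry labels from a fixed finite set. *Counting monadic second-order logic (CMSO)* quantifies over vertices, edges, vertex sets, and edge sets. It can test incidence, labels, and set sizes modulo constants. We treat a free set variable as a vertex label.

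A *boundaried graph* has an ordered list of boundary vertices, along which it can be glued to another graph. Labels on the boundary, and edges inside it, are supplied by the other graph. We use the following form of Courcelle's theorem (Courcelle and Engelfriet 2012). For a fixed formula $\varphi$ and a fixed boundary size, boundaried graphs fall into finitely many *types*. Replacing a glued-in graph by one of the same type does not change the truth of $\varphi$. On graphs of bounded treewidth, the type can be computed in linear time.

## 3 Hardness proofs

Our lower bounds are for the permissive, unweighted problem. They therefore apply to the strict and weighted problems too.

> **pLS-Feedback Vertex Set**
> *Input:* A graph $G$, a feedback vertex set $S$ of $G$, and an integer $k$.
> *Parameter:* $k$.
> *Task:* Output a feedback vertex set smaller than $S$, or correctly report that the $k$-exchange neighborhood of $S$ contains none.

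They should be compared with the following result.

**Theorem 1** (Fomin et al. 2016). *Strict local search for Vertex Cover on planar graphs can be solved in randomized time $2^{O(\sqrt k\log^2k)}n^{O(1)}$.*

Both reductions use the same gadgets.

- To *link* two vertices, join them by an edge and add a private common neighbor of degree two.
- A *chain* of length $L$ consists of vertices $b_1,a_1,\dots,b_L,a_L$, with consecutive vertices linked. It may have a *head*, a further vertex linked to $b_1$.
- A *selector* is a cycle consisting of heads and one *dummy* vertex.

A chain is *off* in a vertex set that contains all its $b_i$ and no $a_i$. It is *on* in a set that contains all its $a_i$, its head if it has one, and no $b_i$. In both cases the set contains an end of every link of the chain. After the set is deleted, these links lie on no cycle.

Let $\mathcal D$ consist of the selectors and the triangles of the links $b_ia_i$. In both constructions these cycles are vertex-disjoint, and $|S|=|\mathcal D|+1$.

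**Lemma 2.** *If there is a feedback vertex set smaller than $S$, then there is one, $S'$, with the following properties. It contains one vertex of every selector, one of $a_i,b_i$ for every position of every chain, and nothing else. If $a_i\in S'$, then $S'$ avoids $b_1,\dots,b_i$ and contains the head of the chain, if there is one.*

*Proof.* Replace each private link vertex in the solution by one of its neighbors. The result is a feedback vertex set of size at most $|\mathcal D|$. It therefore contains exactly one vertex of each member of $\mathcal D$ and no others. If $a_i\in S'$, then $b_i\notin S'$, so the preceding link forces $a_{i-1}\in S'$, or the head when $i=1$. The claim follows by induction. ∎

**Theorem 3.** *Unless ETH fails, pLS-Feedback Vertex Set has no $2^{o(k)}n^{O(1)}$ algorithm on planar graphs.*

*Proof.* Take a 3-CNF formula with $\nu$ variables and $m$ clauses. For a constant $g$ chosen below, split the variables into $g$ nonempty groups of size at most $\lceil\nu/g\rceil$. Each group gets a selector with one head $c_\alpha$ for each assignment $\alpha$ to the group. Attach a chain of length $m$ to every head. Draw these chains as horizontal rows $1,\dots,\rho$, with the selectors on their left.

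For each clause $j$, build a *column* with new vertices $p_{j,0},\dots,p_{j,\rho}$. Join $p_{j,i-1}$ and $p_{j,i}$ to the vertex $a_j$ of row $i$. If the assignment of row $i$ does not satisfy clause $j$, join them also to its vertex $b_j$. Add a vertex $r$ adjacent to every $p_{j,0}$, a vertex $r'$ adjacent to every $p_{j,\rho}$, and the edge $rr'$. The graph is planar: draw the columns vertically, $r$ above them, $r'$ below them, and $rr'$ to the right of all rows.

Let $S$ consist of $r$, the dummies, and all $b$-vertices. All chains are off, and the remaining columns form a tree with $r'$. So $S$ is a feedback vertex set. Put $k=1+g(2m+2)$.

Suppose the formula is satisfiable. For the restriction $\alpha$ of a satisfying assignment to each group, exchange the dummy for $c_\alpha$ and switch the chain of $\alpha$ on. Remove $r$ from the solution. What remains of each column is a union of paths. It is broken at a row that satisfies its clause, so it does not connect $r$ to $r'$. We obtain a smaller feedback vertex set at distance $k$.

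Conversely, suppose that any smaller feedback vertex set exists, and take $S'$ from Lemma 2. It avoids $r$, $r'$, and all $p_{j,i}$. Thus column $j$ closes a cycle with $rr'$, unless some row has $a_j\in S'$ and $b_j$ not joined to the column. The assignment of this row satisfies clause $j$, and its head is in $S'$. Since $S'$ contains at most one head per group, the formula is satisfiable.

A permissive algorithm therefore decides satisfiability. By ETH and the sparsification lemma (Impagliazzo, Paturi, and Zane 2001), there is $\delta>0$ such that this cannot be done in time $O(2^{\delta(\nu+m)})$. Our graph has $n=O(gm2^{\nu/g})$ vertices. Given a $2^{o(k)}n^c$ algorithm, choose $g\ge 2c/\delta$. The running time becomes $2^{\delta\nu/2+o(m)}$, a contradiction. ∎

**Theorem 4.** *Unless FPT = W[1], pLS-Feedback Vertex Set is not FPT on graphs of maximum degree six.*

*Proof.* We reduce from Multicolored Clique with classes $V_1,\dots,V_\kappa$, each of size at least two. Create the following gadgets.

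1. Each class $V_i$ gets a selector with heads $c_v$, $v\in V_i$. Each $c_v$ heads a chain of length $\kappa$, whose $a$-vertices are called $a_{v,1},\dots,a_{v,\kappa}$.
2. Each edge $e=uv$ between different classes gets a headless chain of length two. Its $b$-vertices are called $b_{e,u}$ and $b_{e,v}$, and its last vertex is $a_e$.
3. Each $v\in V_i$ and $j\ne i$ gets a *ladder*. Its *rungs* are $a_{v,j}$ and the vertices $b_{e,v}$ for edges $e$ from $v$ to $V_j$. Take two new paths, and join each rung to a vertex of its own on each path.
4. A *master chain* of length $\binom\kappa2$ has a new vertex $r$ as its head.
5. Each pair $i<j$ gets a cycle $C_{ij}$. It passes through two new vertices, an $a$-vertex of the master chain reserved for this pair, and all $a_e$ with $e$ between $V_i$ and $V_j$.

The maximum degree is at most six. The selectors, ladders, and cycles $C_{ij}$ are vertex-disjoint. Let $S$ contain $r$ and the dummies, with the master chain on and all other chains off. Each ladder retains one rung, and each selector and each $C_{ij}$ is broken. So $S$ is a feedback vertex set.

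Given a multicolored clique, exchange the dummies for the heads of its vertices, and switch on the chains of its vertices and edges. Switch the master chain off and remove $r$. Again each ladder retains one rung, and each selector and each $C_{ij}$ is broken. This is an improvement at a distance $k=O(\kappa^2)$ that depends only on $\kappa$.

Conversely, take $S'$ from Lemma 2. As $r\notin S'$, no $a$-vertex of the master chain is in $S'$. Hence for all $i<j$ some edge $e=uv$, with $u\in V_i$ and $v\in V_j$, has $a_e\in S'$. Then $b_{e,u},b_{e,v}\notin S'$. Two rungs outside $S'$ would close a cycle in their ladder, so $a_{u,j},a_{v,i}\in S'$. Thus $c_u,c_v\in S'$. The heads in $S'$ give a multicolored clique. ∎

## 4 FPT Algorithm

Fix integers $h\ge4$ and $t\ge1$ and a CMSO formula $\varphi(Z)$. Constants in this section may depend on all three.

Let $H$ be a spanning subgraph of a labeled graph $G=(V,E)$, with its edges marked by a label. We think of $H$ as the current solution. For $Z\subseteq V$, let $G_Z$ be the spanning subgraph consisting of the edges of $H$ and all edges incident with $Z$. Call $Z$ *feasible* if $G_Z\models\varphi(Z)$.

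> **$\varphi$-Exchange**
> *Input:* A labeled graph $G$, a spanning subgraph $H$, weights $w:V\to\mathbb Z$, and an integer $k\ge1$.
> *Parameter:* $k$.
> *Task:* Find a feasible set $Z$ of minimum weight subject to $|Z|\le k$, or report that there is none.

We restrict the edge quantifiers of $\varphi$ to edges that are in $H$ or incident with $Z$. Then $\varphi(Z)$ has the same truth value in every graph between $G_Z$ and $G$.

The algorithm works along a sequence of partitions that respects both $G$ and $H$.

**Definition 1.** A *frame* of $(G,H)$ is a partition of $V$ into *parts*. Some singleton parts are designated *terminals*, and all other parts are *regions*. No edge of $H$ may join two different regions. A *$d$-schedule* is a sequence of frames $\mathcal F_0,\dots,\mathcal F_r$ such that:

1. every region is adjacent in $G$ to at most $d$ other parts of its frame;
2. every terminal of $\mathcal F_{i+1}$ is a terminal of $\mathcal F_i$, and every region of $\mathcal F_{i+1}$ is a union of at most $d$ parts of $\mathcal F_i$;
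3. $\mathcal F_0$ consists of terminals only, and $\mathcal F_r$ consists of the single region $V$.

Terminals may have arbitrarily many neighbors. After repeated frames are removed, $r\le2n$. Our first main lemma provides a schedule.

**Lemma 5.** *There is a constant $d$ such that, if $G$ is $K_h$-minor-free and $H$ has treewidth at most $t$, a $d$-schedule of $(G,H)$ can be computed in polynomial time.*

Assume these hypotheses, fix such a schedule, and put $\ell=(d+1)k$.

**Definition 2.** A *cluster* of $\mathcal F_i$ is a nonempty set $\mathcal C$ of at most $\ell$ regions that is connected under adjacency. Write $W$ for its union and $\partial=\partial(\mathcal C)$ for the set of terminals adjacent to $W$. A *cell* is a triple $(i,\mathcal C,D)$ with $D\subseteq\partial$.

- A *candidate* of the cell is a set $Z\subseteq W$ with $|Z|\le k$ and $N(Z)\subseteq W\cup D$.
- A *context* of the cell is a set $Y\subseteq V\setminus W$ with $Y\cap N(W)\subseteq\partial$.

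Our second main lemma says that only single-exponentially many candidates need to be distinguished. Courcelle's theorem alone does not give this, since the boundary $\partial$ grows with $k$.

**Lemma 6.** *The candidates of a cell with $m$ regions admit an equivalence relation, called similarity, with the following properties.*

*(a) Similar candidates $Z,Z'$ have the same size and the same number of vertices with each label. For every context $Y$, the set $Z\cup Y$ is feasible if and only if $Z'\cup Y$ is.*

*(b) The candidates of size $j$ fall into $2^{O(m+j)}$ classes.*

*(c) Similarity can be tested in time $2^{O(k)}n^{O(1)}$. So can the feasibility of any set of at most $k$ vertices.*

Both proofs are given after the main theorem.

**Theorem 7.** *If $G$ is $K_h$-minor-free and $H$ has treewidth at most $t$, then $\varphi$-Exchange can be solved deterministically in time $2^{O(k)}n^{O(1)}$.*

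*Proof.* Regions have at most $d$ neighbors and $|\partial|\le d\ell$. So each frame has $2^{O(k)}n$ cells, and they can be listed in time $2^{O(k)}n^{O(1)}$. For each cell we compute a *table* of pairwise dissimilar candidates with this property:

> (∗) If $Z$ is a candidate, $Y$ is a context, and $Z\cup Y$ is feasible, then the table contains a set $Z'$ with $|Z'|=|Z|$ and $w(Z')\le w(Z)$ such that $Z'\cup Y$ is feasible.

The frame $\mathcal F_0$ has no cells. Consider a cell $(i+1,\mathcal C,D)$ with union $W$. The set $W$ is a union of at most $d\ell$ parts of $\mathcal F_i$. Let $Q$ be the set of terminals of $\mathcal F_i$ in $W$. We generate all sets $Z_0\cup Z_1\cup\dots\cup Z_p$ of size at most $k$ obtained as follows:

- choose $Z_0\subseteq Q$ with $N(Z_0)\subseteq W\cup D$;
- partition the regions of $\mathcal F_i$ inside $W$ into clusters $\mathcal C_1,\dots,\mathcal C_p$;
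- for each $s$, take $Z_s$ from the table of $(i,\mathcal C_s,(D\cup Q)\cap\partial(\mathcal C_s))$.

Every generated set is a candidate. We keep a lightest generated set from each similarity class.

To prove (∗), let $Z$ and $Y$ be as stated there. For each $z\in Z\setminus Q$, the regions of $\mathcal F_i$ that meet $N[z]$ lie in $W$ and form a connected set of size at most $d+1$. Merge these sets whenever they overlap, and let each remaining region inside $W$ form a set by itself. This gives a partition into clusters $\mathcal C_1,\dots,\mathcal C_p$, because at most $(d+1)k$ regions take part in the merging. Let $W_s$ be the union of $\mathcal C_s$, and put $Z_0=Z\cap Q$ and $Z_s=Z\cap W_s$. Then $Z_s$ is a candidate of the corresponding cell.

The set $Y\cup(Z\setminus Z_s)$ is a context of that cell. Indeed, the vertices of $Y$ adjacent to $W_s$ are terminals, the set $Z_0$ consists of terminals, and no candidate of another cluster $\mathcal C_{s'}$ has a neighbor in $W_s$. By induction we may replace $Z_1,\dots,Z_p$, one after another, by members of their tables. Each replacement preserves size and feasibility and does not increase the weight. The result is a generated set, and Lemma 6(a) gives (∗).

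We now count the generated sets. There are $2^{O(k)}$ choices of $Z_0$. A partition into clusters is specified by a subset of the $O(k)$ adjacencies between the regions, so there are $2^{O(k)}$ partitions. The sizes $j_s=|Z_s|$ can be chosen in at most $\binom{k+p}{p}=2^{O(k)}$ ways. Given these sizes, Lemma 6(b) bounds the number of choices from the tables by
$$\prod_s2^{O(|\mathcal C_s|+j_s)}=2^{O(k)}.$$
With Lemma 6(c), each table takes time $2^{O(k)}n^{O(1)}$.

Finally, every set of at most $k$ vertices is a candidate of $(r,\{V\},\emptyset)$, and $\emptyset$ is a context. We test all members of this table and return a lightest feasible one. ∎

**Remark 1.** By Lemma 6(a), all replacements preserve the number of chosen vertices with each label. We may therefore also impose an upper bound on the number of vertices of $Z$ with a given label.

To prove Lemma 6 we use protrusion decompositions in the following form.

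**Theorem 8** (Kim et al. 2016). *Let $I$ be $K_h$-minor-free, and let $I-X_0$ have treewidth at most $t$. In polynomial time one can find $X\supseteq X_0$ with $|X|=O(|X_0|)$ such that each component of $I-X$ has $O(1)$ neighbors in $X$, and these components have $O(|X_0|+1)$ distinct neighborhoods.*

*Proof of Lemma 6.* Let $Z$ be a candidate of size $j$. Define a graph $I(Z)$ on $W\cup\partial$, with the vertices of $Z$ marked by a label. Its edges are the edges of $H$ with an end in $W$, the edges incident with $Z$, and all edges between $W$ and $\partial$. By the definitions of frames and candidates, all these edges lie within $W\cup\partial$.

The graph $I(Z)-(Z\cup\partial)$ is a subgraph of $H$. Apply Theorem 8 with $X_0=Z\cup\partial$ to obtain a set $X$ of size $O(m+j)$. A *bundle* is the union of all components of $I(Z)-X$ that have a given neighborhood. Order this neighborhood and regard it as the boundary of the bundle. The resulting boundaried graph has bounded boundary and bounded treewidth, so we can compute its type.

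The *skeleton* of $Z$ is the labeled graph $I(Z)[X]$ with one additional vertex for each bundle. This vertex is labeled with the type of the bundle and joined to its boundary, by edges labeled with their positions in the order. The skeleton has $O(m+j)$ vertices. It is a minor of $G$: contract one component of each bundle and delete the others.

Two candidates are *similar* if their skeletons have a label-preserving isomorphism that fixes every vertex of $\partial$.

*(a)* The set $Z$ is part of the skeleton, which gives the first statement. Let $Y$ be a context, and add all edges between $W$ and $\partial$ to $G_{Z\cup Y}$. This does not affect $\varphi$. The resulting graph is $I(Z)$ glued along $\partial$ to a graph that depends only on $Y$. If $Z'$ is similar to $Z$, we obtain the corresponding graph for $Z'$, up to isomorphism, by replacing the bundles one at a time with bundles of the same type. This preserves the truth of $\varphi$.

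*(b)* Give each skeleton vertex outside $\partial$ a *location* in $\mathcal C$. A vertex of $X$ is located in the region that contains it. A bundle vertex is located in the region containing its contracted component. There is such a region, because the component is connected in $H$ and contains no terminal. Two facts follow:

- adjacent skeleton vertices outside $\partial$ have equal or adjacent locations;
- the neighbors in $\partial$ of such a vertex are among the at most $d$ terminals adjacent to its location.

Delete $\partial$ from the skeleton and choose a root in each remaining component. For $R\in\mathcal C$, let $\Gamma_R$ be the union of the components whose root is located in $R$, and let $M_R$ be its number of vertices. As $\sum_RM_R=O(m+j)$, there are $2^{O(m+j)}$ possible vectors $(M_R)_{R\in\mathcal C}$.

Given $M_R$, there are $2^{O(M_R)}$ choices for the minor-free graph $\Gamma_R$ up to isomorphism, together with its roots and its vertex and edge labels. Traverse each component from its root. By the first fact, there are at most $d+1$ choices for the location of each new vertex. By the second, there are then $O(1)$ choices for its labeled edges to $\partial$.

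These data determine the skeleton up to an isomorphism fixing $\partial$. Multiplying over all $R$ gives $2^{O(m+j)}$ classes.

*(c)* Skeletons are computed in polynomial time and have $O(k)$ vertices. They can be compared in time $2^{O(k)}$, for example by the algorithm of Babai (2016).

To test the feasibility of $Z$, form its skeleton in the final cell, where $I(Z)=G_Z$. Replace each bundle by a fixed representative of its type. The resulting graph has $O(k)$ vertices and edges, so $\varphi$ can be evaluated on it by exhaustive search in time $2^{O(k)}$. ∎

It remains to prove Lemma 5. The difficulty lies in vertices of large degree, so we begin with graphs in which such vertices can be split without creating large clique minors.

An *expansion* of $G$ is a graph $G'$ whose vertices are partitioned into subtrees $P_u$, $u\in V(G)$, such that $P_u$ and $P_v$ are adjacent exactly when $uv\in E(G)$. Deleting trees from an expansion gives expansions of the induced subgraphs of $G$.

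**Lemma 9.** *Fix $h'$, $\Delta$, and $t'\ge1$. Given a $K_{h'}$-minor-free expansion $G'$ of $G$ with maximum degree at most $\Delta$, and a spanning subgraph $H$ of $G$ of treewidth at most $t'$, one can compute an $O(1)$-schedule of $(G,H)$ in polynomial time.*

*Proof.* Components of $G$ can be treated in turn and merged as they are finished, so let $G$ be connected. We may also assume that $H$ is connected. Adding an edge of $G$ between two components of $H$ preserves the treewidth bound and only strengthens the requirement on frames.

*A tree on the expansion.* An elimination ordering of width at most $t'$ gives a rooted elimination tree on $V(G)$ with the following standard properties. Every edge of $H$ joins an ancestor to a descendant. The set $C_u$ of descendants of $u$, including $u$, is connected in $H$. Finally, $|N_H(C_u)|\le t'$.

If $u$ has parent $p$, then $H$ has an edge between $p$ and $C_u$. Choose an edge $e_u$ of $G'$ that represents it, and let $y_u$ be its end in $P_p$. We define two graphs on $V(G')$, both containing all the trees $P_u$.

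- The tree $T$ has in addition, for each non-root $u$, an edge from $y_u$ to an arbitrary vertex of $P_u$.
- The subgraph $T^*$ of $G'$ has in addition the edges $e_u$.

Root $T$ in the tree $P_u$ of the root $u$. The maximum degree of $T$ is at most $\Delta+1$.

For $y\in P_u$, put $\sigma(y)=\{u\}\cup N_H(C_u)$. Then $(T,\sigma)$ is a tree decomposition of $H$ of width at most $t'$. Write $T(x)=\{y:x\in\sigma(y)\}$. This is a subtree of $T$ containing $P_x$.

Let $T_y$ be the set of descendants of $y\in P_u$ in $T$, including $y$. It consists of a subtree of $P_u$ and, for each child $v$ of $u$ with $y_v$ in that subtree, all trees $P_x$ with $x\in C_v$. We need two facts.

(i) *The graph $T^*[T_y]$ is connected.* This follows by induction up the elimination tree, using the edges $e_v$.

(ii) *Every edge of $T^*$ leaving $T_y$ has its outer end in a tree $P_x$ with $x\in\sigma(y)$.* A leaving edge inside some $P_x$ has $x=u$. For a leaving edge $e_v$, the outer end is $y_v$, since $y_v\in T_y$ would put both ends in $T_y$. The parent of $v$ is then either $u$, or a proper ancestor of $u$ with an $H$-neighbor in $C_u$.

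*Merging subtrees.* We maintain a partition of $T$ into subtrees, called *pieces*, starting with singletons. Each piece will be incident with at most $\Delta+1$ edges of $T$ that lead to other pieces. The *top* of a piece is its highest node. Its *holes* are the nodes outside it whose parents lie in it.

Each piece $K$ induces at most $s=(\Delta+1)(t'+1)$ components in $G'$. If $K$ has no holes, this follows from (i). Otherwise, by (i) and (ii), every component of $T^*[K]$ meets a tree $P_x$ with $x\in\sigma(y)$ for some hole $y$. There are at most $s$ such trees. Each meets $K$ in a connected set, since both are subtrees of $T$.

Suppose there are $M\ge2$ pieces. Contracting their components gives a minor of $G'$ with at most $sM$ vertices. Hence at most $csM$ pairs of pieces are adjacent in $G'$, where $c$ depends only on $h'$. Let $\deg K$ be the number of pieces adjacent to $K$ in $G'$.

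Contracting the pieces in $T$ gives a tree in which at least $M/2$ nodes have degree at most two. At least $M/4$ of its edges $KK'$ have such a node as an end. The sum of $\deg K+\deg K'$ over these edges is at most $2(\Delta+1)csM$. So one of them has
$$\deg K+\deg K'\le8(\Delta+1)cs.$$
Merge this pair. The bound $\Delta+1$ on incident edges of $T$ is preserved, and no other piece gains neighbors. Continuing until one piece is left, we keep $\deg K=O(1)$ for all pieces throughout.

*The frames.* Each partition into pieces gives a frame. A vertex $x$ is a terminal if $T(x)$ contains the top of some piece. Otherwise $T(x)$ lies inside one piece $K$, and we put $x$ into the region of $K$. Empty regions are omitted. The ends of an edge of $H$ share a bag, so no such edge joins two regions.

If $x$ is a terminal and $T(x)$ meets $K$, then $T(x)$ contains the top or a hole of $K$. Thus at most $(\Delta+2)(t'+1)$ terminals *meet* $K$ in this sense. Every $G$-neighbor $x$ of the region of $K$ has $P_x$ meeting $K$ or a piece adjacent to $K$. So this region is adjacent to $O(1)$ parts.

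A merge creates no new terminals. Each new region consists of at most two old regions, together with old terminals that meet at most two old pieces. Initially every vertex is a terminal. When one piece is left, only the root is a terminal, and one more step completes the schedule. ∎

We reach all minor-free graphs through the graph minor structure theorem. A graph is *$a$-almost-embeddable* if deleting at most $a$ *apex* vertices leaves the union of a graph drawn on a surface of Euler genus at most $a$ and at most $a$ disjoint *vortices*. A vortex has a path decomposition $B_1,\dots,B_q$ of width at most $a$. It meets the drawn graph in vertices $x_1,\dots,x_q$ with $x_j\in B_j$, which lie in this order on the boundary of a disc. The discs are disjoint, and their interiors avoid the drawing.

The *torso* of a node in a tree decomposition is the graph induced by its bag, with each intersection with an adjacent bag made into a clique.

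**Theorem 10** (Robertson and Seymour 2003; Demaine, Hajiaghayi, and Kawarabayashi 2005; Joret and Wood 2013). *For every $h$ there is $a\ge1$ such that every $K_h$-minor-free graph has a tree decomposition with $a$-almost-embeddable torsos, in which adjacent bags share at most $a$ vertices. The decomposition and the almost-embeddings can be computed in polynomial time. Conversely, for every $a$, the $a$-almost-embeddable graphs exclude a fixed clique as a minor.*

**Lemma 11.** *Given an $a$-almost-embedding without apices, one can compute in polynomial time an expansion of bounded degree that excludes a fixed clique as a minor. Both bounds depend only on $a$.*

*Proof.* In the drawn graph, replace every vertex by a short path, and attach its incident edges to distinct vertices of this path in their rotation order. For a vertex $x_j$ on a disc, start the order at the disc, and extend the path by an end vertex on the boundary of the disc. This can be drawn on the same surface.

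In a vortex, replace every vertex $u$ by a path of copies $u^j$, one for each bag $B_j$ containing $u$. Represent each edge of the vortex once, between two copies with the same index. Identify $x_j^j$ with the end vertex created for $x_j$.

The copies with indices $j$ and $j+1$ form the $j$th bag of a path decomposition of the new vortex, of width at most $2a+1$. The result is an expansion of maximum degree at most $a+3$. It is $(2a+1)$-almost-embeddable, so Theorem 10 applies. ∎

*Proof of Lemma 5.* Root the decomposition from Theorem 10, and denote its bags by $\beta(x)$. Let $S_x$ be the intersection of $\beta(x)$ with the parent bag, with $S_x=\emptyset$ at the root. Let $V_x$ consist of the vertices outside $S_x$ that occur in the subtree at $x$. Thus $N(V_x)\subseteq S_x$.

The *$x$-trace* of $v\in V_x$ is $N_H(K)$, where $K$ is the component of $H[V_x]$ containing $v$. Vertices with equal $x$-trace form an *$x$-class*. There are at most $2^a$ such classes.

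Working upwards, we construct for each $x$ a sequence of frames that satisfies conditions 1 and 2 of Definition 1, with a constant independent of $x$. It starts with terminals only, and ends with the frame whose regions are exactly the $x$-classes. At the root this is a schedule.

*Step 1: the children.* The sets $V_y$ for the children $y$ of $x$ are disjoint and pairwise nonadjacent. Run their sequences one after another. After finishing $y$, merge each $y$-class with the earlier region, if there is one, that has the same set $S_y$ and the same trace.

Call the resulting regions *packets*. A packet $P$ has a *support* $S(P)$, the common set $S_y$, which is a clique of the torso of $x$. It also has a trace $\tau(P)\subseteq S(P)$, which is the $H$-neighborhood of every component of $H[P]$. The $G$-neighbors of $P$ lie in $S(P)$ or in packets with the same support. So $P$ is adjacent to at most $a+2^a$ parts.

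*Step 2: the torso.* Obtain $H_x$ from $H[\beta(x)]$ by making the trace of every packet a clique. This is a subgraph of the torso, and its treewidth is less than $a(t+1)$. To see the latter, contract one $H$-component of each packet to a vertex, and consider the resulting minor of $H$ on these vertices and $\beta(x)$. In a tree decomposition of this minor, replace each contracted vertex by its at most $a$ neighbors.

Let $A$ consist of $S_x$ and the apices of the torso, so $|A|\le2a$. By Lemmas 9 and 11, the torso minus $A$, with subgraph $H_x-A$, has a $d_0$-schedule for a constant $d_0$. Add the vertices of $A$ as terminals to each of its frames, and call the parts *base parts*. In the torso, each base region is adjacent to at most $e=d_0+2a$ base parts.

*Step 3: inserting the packets.* We extend each of these frames to $G$. Vertices outside $V_x$ remain terminals. For a packet $P$, let $\Pi(P)$ be the set of base parts meeting $S(P)$. These are at most $a$ parts, pairwise adjacent in the torso.

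The trace $\tau(P)$ is a clique of $H_x$, so it meets at most one base region. If it meets one, add $P$ to that region. Collect the other packets into *groups* according to the key $(\tau(P),\Pi(P))$, and make each group a region. No edge of $H$ joins two of the resulting regions. The first extended frame is the one reached in Step 1.

We check condition 1. A group with key $(\tau,\Pi)$ is adjacent only to the possibly enlarged parts of $\Pi$ and to groups with the same $\Pi$. These are at most $a+2^a$ parts. An enlarged base region $R$ is adjacent only to the possibly enlarged base neighbors of $R$ and to groups with $R\in\Pi$. The key of such a group involves only $R$ and its at most $e$ base neighbors. Each of these is absent from $\Pi$, present in $\Pi$ only, or also a terminal of $\tau$. So there are at most $3^{e+1}$ such groups.

We check condition 2. A packet added to a region stays with it. Packets with equal keys either keep equal keys or join the same region. Hence each frame coarsens the previous one. The supports of all packets in a new region meet at most $e+1$ new base parts, and therefore at most $d_0(e+1)$ old ones. So a new region contains at most $3^{d_0(e+1)}$ old groups, besides at most $d_0$ possibly enlarged old base parts.

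At the end there are at most $2a+1$ base parts, and hence $O(1)$ groups. One more step merges all regions and the terminals of $A\setminus S_x$ into the single region $V_x$.

*Step 4: separating the classes.* In every frame of Step 3, split each region according to the $x$-classes. This cuts no edge of $H$, and it increases the constants by a factor $O(2^a)$. The final regions are now the $x$-classes.

No packet is split. If $\tau(P)\subseteq S_x$, then every vertex of $P$ has $x$-trace $\tau(P)$. Otherwise all components of $H[P]$ are $H$-adjacent to a common vertex of $V_x$, and so lie in one component of $H[V_x]$. The frames of Step 1 therefore need no change, and the constants do not accumulate along the decomposition. All steps take polynomial time. ∎

This completes the proof of Theorem 7. We now apply it to local search.

**Corollary 12.** *Fix $h$, $t$, and a CMSO sentence $\psi$. Let $G$ be a weighted, labeled $K_h$-minor-free graph, and let $U$ be a vertex set such that $G[U]$ has treewidth at most $t$. Among the sets $U'$ with $|U\triangle U'|\le k$ and $G[U']\models\psi$, one of minimum or maximum weight can be found in time $2^{O(k)}n^{O(1)}$. The same holds for edge sets and the spanning subgraphs they form.*

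*Proof.* Label $U$, and let $H$ have the edges of $G[U]$. For $Z=U\triangle U'$, every edge of $G[U']$ belongs to $G_Z$. So a fixed formula $\varphi(Z)$ expresses $G[U']\models\psi$. Give each vertex, as its new weight, the change in cost caused by exchanging it, and apply Theorem 7.

For edge sets, subdivide every edge. Let $U$ contain the original vertices and the vertices that subdivide solution edges, and let $\varphi$ forbid original vertices in $Z$. The graph remains $K_h$-minor-free, and the solution keeps bounded treewidth. ∎

For Feedback Vertex Set, take $U=V\setminus S$ and let $\psi$ express acyclicity. The corollary also covers Even Cycle Transversal, Longest Induced Path, Steiner Tree, and Maximum Outerplanar Subgraph. It covers deletion to every minor-closed class that excludes a planar graph, since such a class has bounded treewidth and finitely many minimal excluded minors (Robertson and Seymour 1986). On planar inputs, these are all the nontrivial minor-closed deletion problems.

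Theorem 7 can also be applied when the solution has large treewidth, by taking for $H$ a certificate of its feasibility.

**Corollary 13.** *On $K_h$-minor-free graphs, weighted strict local search for Connected Dominating Set can be solved in time $2^{O(k)}n^{O(1)}$.*

*Proof.* Let $U$ be the current solution, and let the edges of $H$ form a depth-first search tree of $G[U]$, with its root labeled. Write $H_v$ for the subtree at $v$. Label $v\in U$ with $\lambda(v)=\min\{h,|N(H_v)\cap U|\}$, and label $v\notin U$ with $\lambda(v)=\min\{h,|N(v)\cap U|\}$.

For each edge of $G$, add a *witness* vertex of weight zero adjacent to its two ends. The graph remains $K_h$-minor-free. We select an exchange $Z$ of at most $k$ original vertices, together with $O(k)$ witnesses, as Remark 1 allows. An edge is *visible* if it is in $H$, is incident with $Z$, or has a selected witness. Put $U'=U\triangle Z$.

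A component of $H[U\setminus Z]$ is *hanging* if it is a full subtree $H_v$, and *inner* otherwise. There are at most $|Z\cap U|$ inner components. Every edge of $G[U]$ joins an ancestor to a descendant, so the neighbors of a hanging component in $U\setminus Z$ lie in inner components.

An *item* is a hanging component $H_v$ or a single vertex $v\notin U\cup Z$. It is *safe* if it has fewer than $\lambda(v)$ neighbors in $Z\cap U$. A safe item has a neighbor in $U\setminus Z$. Let $\varphi$ express two conditions:

- the inner components, the unsafe hanging components, and the vertices of $Z\setminus U$ are all connected to each other by visible edges within $U'$;
- every vertex of $Z\cap U$, and every unsafe item outside $U$, has a visible edge to $U'$.

These conditions imply that $U'$ is a connected dominating set.

Conversely, let $U'$ be a connected dominating set. Hanging components are pairwise nonadjacent. Hence $2k$ witnesses suffice to connect the at most $k$ inner components and vertices of $Z\setminus U$.

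An unsafe item with fewer than $h$ neighbors in $Z$ has no neighbor in $U\setminus Z$. It is therefore visibly adjacent to $Z\setminus U$, or is all of $U'$. Each other unsafe item needs at most one witness, and there are only $O(k)$ of them. Indeed, contract these items one at a time, each to a new edge between two of its neighbors in $Z$. This is always possible, since otherwise $h$ neighbors would already form a clique. We obtain a minor of $G$ on $Z$, which has $O(k)$ edges.

So Theorem 7 finds a best exchange. ∎

**Remark 2.** The excluded minor in Theorem 7 is necessary. Let $\mathcal G$ be a subgraph-closed class in which a graph with a $K_q$-minor model can be constructed, together with the model, in time polynomial in $q$. Take an instance $(F,\kappa)$ of Clique with $q$ vertices. Keep a spanning tree of each branch set and one connecting edge for each edge of $F$. Let $H$ consist of the trees. Give each tree a labeled root of weight $-1$, and give all other vertices weight zero. Let $\varphi$ say that any two trees whose roots are in $Z$ are joined by an edge of $G_Z$. For $k=\kappa+\binom\kappa2$, the optimum is at most $-\kappa$ if and only if $F$ has a $\kappa$-clique. Thus $\varphi$-Exchange is W[1]-hard on $\mathcal G$, for a fixed $\varphi$ and with $H$ a forest.

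## 5 Conclusion

On minor-free graphs, every fixed CMSO constraint on a solution of bounded treewidth admits single-exponential strict local search. Feedback Vertex Set shows that this cannot be made subexponential under ETH, even on planar graphs and even permissively. It also shows that bounded degree cannot replace the excluded minor.

The base of our exponential is very large, and a small base for planar Feedback Vertex Set would be of practical interest. We also leave open how far the treewidth assumption can be relaxed beyond Corollary 13. Natural test cases are Vertex Planarization on graphs of bounded genus and Directed Feedback Vertex Set on planar digraphs.
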